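\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Reconstruction Algebras of Type $D$ by Division of Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the dihedral groups $\mathbb{D}_{n,q}$ with $n<2q$, Wemyss gave two presentations by quiver and relations of the endomorphism ring of the special CM modules. We give a short and elementary proof of this theorem, which treats both presentations and all such groups at once. The idea is that the relations allow paths to be divided by powers of $xy$. No geometry, AR theory, completion or count of relations is needed.
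\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The preprojective algebra of an extended Dynkin diagram is the endomorphism ring of the CM modules over a Kleinian singularity \cite{CBH}. For a general small finite subgroup $G\leq\mathrm{GL}(2,\C)$ one keeps only the special CM modules of Wunram \cite{Wunram}, and their endomorphism ring is called the reconstruction algebra. Its quiver can be read off from the minimal resolution of $\C^2/G$ \cite{GL2}. Its relations are harder to find. They were determined by Wemyss for cyclic groups \cite{A} and for the dihedral groups $\mathbb{D}_{n,q}$ \cite{D1,D2}, and by Iyama and Wemyss for a class of star shaped graphs whose specials have rank one \cite{IW2}.

Our subject is the main theorem of \cite{D2}, namely Theorems 3.11 and 4.9 there, which covers the case $n<2q$ where specials of rank two occur. The original proof, the only one we know of, takes the numbers of arrows and relations from an Ext calculation on the minimal resolution \cite{GL2}. It finds representatives of the arrows using the AR quiver, generators of the invariant ring and of the rank one specials, and the continued fraction combinatorics of \cite{D1}. It then passes to the completion, shows that the proposed relations are linearly independent among the minimal relations, and concludes with a criterion from \cite{BIRS}.

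We use none of these steps. Let $D$ be the proposed quiver with relations, let $\phi$ be the natural map from $D$ to the endomorphism ring, and put $m=n-q$. There is a sum of cycles $\delta\in D$ with $\phi(\delta)=(xy)^{2m}$, and we prove that
\[
\text{if the matrix $\phi(\xi)$ is divisible by $y^{2m}$, then $\xi\in\delta D$.}
\]
This is done by walking through the quiver and applying the relation at each vertex in turn. Injectivity of $\phi$ is then an induction on degree. Surjectivity reduces to the locus $xy\neq0$, where it is nearly obvious. The only outside result used is Auslander's description of maps between modules of covariants as equivariant matrices.

The quiver, the relations and the matrices representing the arrows all come from \cite{D2}, and build on the invariants of Riemenschneider \cite{Rie}. A direct argument with paths was given for cyclic groups in \cite{A}, and testing a map modulo a regular element and after inverting it is a standard device. What we add is the division property and its proof.

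Section 2 describes the groups, the modules and the maps between them. In Section 3 we recall the relations and deduce the theorem from the division property, which is proved in Section 4. Section 5 follows the division through in an example.

We work over $\C$. Both for paths and for maps, $ab$ means \textbf{$a$ followed by $b$}. Numbered statements of \cite{D2} refer to its arXiv version of May 2009.

\section{Dihedral groups and special CM modules}
Fix coprime integers $1<q<n<2q$ and put $m=n-q$. Let $\e_k$ be a primitive $k$th root of unity.

\begin{defin}
Set $\psi_k=\sm{\e_k&0\\0&\e_k^{-1}}$, $\varphi_k=\sm{\e_k&0\\0&\e_k}$ and $\tau=\sm{0&\e_4\\\e_4&0}$. The group $G=\mathbb{D}_{n,q}$ is $\langle\psi_{2q},\tau,\varphi_{2m}\rangle$ for odd $m$, and $\langle\psi_{2q},\tau\varphi_{4m}\rangle$ for even $m$.
\end{defin}

The parity of $m$ will play no role, because in either case
\begin{equation}\label{group}
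G=\left\langle\psi_{2q},\ \varphi_{2m},\ \sm{0&\kappa\\\kappa&0}\right\rangle\quad\text{for some $\kappa$ with }\kappa^{2m}=-1.
\end{equation}
The group is small \cite{Brieskorn}. It acts on $S=\C[x,y]$ by linear substitution, and we write $R=S^G$ and $z=xy$.

Let $\frac nq=[\alpha_1,\dots,\alpha_N]$ be the Jung--Hirzebruch expansion. Then $N\geq2$ and $\alpha_1=2$. Let $\nu$ be the largest integer less than $N$ with $\alpha_1=\dots=\alpha_\nu=2$. The sequence
\[
i_0=n>i_1=q>\dots>i_N=1>i_{N+1}=0
\]
is defined by $i_{t-1}+i_{t+1}=\alpha_ti_t$. Thus $i_{s+1}=q-sm$ for $0\leq s\leq\nu$. Put
\begin{equation}\label{pr}
p=i_{\nu+1}=q-\nu m,\qquad r=m-p=(\alpha_{\nu+1}-2)i_{\nu+1}-i_{\nu+2}.
\end{equation}
Either $\alpha_{\nu+1}\geq3$, and then $r>0$ and $m>1$; or every $\alpha_t$ is $2$, and then $\nu=N-1$, $r=0$ and $m=1$.

Our vertices are $\star,+,-,1,\dots,N$, and $\star$ is also called $N+1$. Attach to them the row vectors
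\[
\bx_\star=1,\quad \bx_\pm=x^q\pm y^q,\quad \bx_s=(x^{i_{s+1}},\,y^{i_{s+1}}),\quad \bx_t=z^{i_t}\qquad(1\leq s\leq\nu<t\leq N).
\]
For each vertex $j$ and each $\gamma\in G$ we have $\gamma\bx_j=\bx_j\rho_j(\gamma)$ for a constant matrix $\rho_j(\gamma)$. Let $M_j$ be the $R$-module of all row vectors $\theta$ over $S$ satisfying $\gamma\theta=\theta\rho_j(\gamma)$ for every $\gamma$, and set
\[
T_{n,q}=\bigoplus_jM_j,\qquad\Lambda=\End_R(T_{n,q}).
\]
In the notation of \cite{D2}, $M_\star=R$, $M_\pm=W_\pm$, $M_s=U_s$ and $M_t=W_{i_t}$, so $T_{n,q}$ is the module of the same name there. Its summands are exactly the indecomposable special CM modules, by \cite[3.11]{D1} and \cite[6.2]{IW1}. This classification explains the interest of $\Lambda$, but no proof below uses it.

As $G$ is small, Auslander's theorem $S\#G\cong\End_R(S)$ (see \cite{Aus} or \cite[Chapter 5]{LW}) gives
\begin{equation}\label{hom}
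\Hom_R(M_j,M_{j'})=\{\text{matrices $\Theta$ over $S$}:\gamma\Theta=\rho_j(\gamma)^{-1}\Theta\rho_{j'}(\gamma)\text{ for all }\gamma\in G\},
\end{equation}
where $\Theta$ acts by right multiplication. So $\Lambda$ is a graded algebra of block matrices over $S$.

Condition \eqref{hom} is easy to test. Let $\sigma$ interchange $x$ and $y$, and define $J_j$ by $\sigma\bx_j=\bx_jJ_j$. By \eqref{group}, a homogeneous matrix $\Theta$ satisfies \eqref{hom} if and only if it does so for $\gamma=\psi_{2q}$ and there is an integer $\eta$ with
\begin{equation}\label{test}
\deg\Theta+\deg\bx_j-\deg\bx_{j'}=2m\eta,\qquad\sigma\Theta=(-1)^\eta J_j\Theta J_{j'}.
\end{equation}

\section{The reconstruction algebra for $0<\nu\leq N-1$}
Consider the following quiver.
\[
\xymatrix@C=25pt@R=28pt{
&{-}\ar@/^/[d]^{g_{-,1}}\\
{+}\ar@/^/[r]^{g_{+,1}}
&1\ar@/^/[l]^{f_{1,+}}\ar@/^/[u]^{f_{1,-}}\ar@/^/[r]^{f_{1,2}}
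&\cdots\ar@/^/[l]^{g_{2,1}}\ar@/^/[r]
&\nu\ar@/^/[l]\ar@/^/[r]^{g}\ar@/^/[d]^{k_1}
&{\nu+1}\ar@/^/[l]^{f'}\ar@/^/[r]^{c}
&\cdots\ar@/^/[l]^{a}\ar@/^/[r]^{c}
&N\ar@/^/[l]^{a}\ar@/^2pc/[dlll]^{c}\\
&&&\star\ar@/^/[u]^{f}\ar@/_0.7pc/[urrr]_{a}
}
\]
Subscripts give the tail and then the head. There are arrows $f_{s,s+1}$ and $g_{s+1,s}$ for $1\leq s<\nu$, and arrows $c_{t,t+1}$ and $a_{t+1,t}$ for $\nu<t\leq N$. For each $\nu<t\leq N$ add $\beta_t$ \emph{extra arrows} from $t$ to $\star$, where
\[
\beta_{\nu+1}=\alpha_{\nu+1}-3,\qquad\beta_t=\alpha_t-2\quad(t\geq\nu+2).
\]
When $m=1$ we instead add nothing and delete $c_{N,N+1}$. Call the result $Q$.

List the arrows into $\star$ from left to right as $k_1,\dots,k_K$, and let $b_l$ be the tail of $k_l$. If $m>1$ then $k_2,\dots,k_{K-1}$ are the extra arrows and $k_K=c_{N,N+1}$. If $m=1$ then $K=1$.

At each vertex $1\leq s\leq\nu$ there is a cycle to the left and a cycle to the right:
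\begin{align*}
L_1&=\tfrac12(f_{1,+}g_{+,1}-f_{1,-}g_{-,1}),& L_s&=g_{s,s-1}f_{s-1,s}\quad(s>1),\\
L'_\nu&=\tfrac12(k_1f-gf'),& L'_s&=f_{s,s+1}g_{s+1,s}\quad(s<\nu).
\end{align*}
Fix a parameter $\mu\in\C$ and put
\[
\omega_\mu=\tfrac{1+\mu}2f_{1,+}g_{+,1}+\tfrac{1-\mu}2f_{1,-}g_{-,1},\qquad
\Omega_\mu=g_{\nu,\nu-1}\cdots g_{2,1}\,\omega_\mu\,f_{1,2}\cdots f_{\nu-1,\nu}.
\]
Finally let $A_t=a_{N+1,N}\cdots a_{t+1,t}$ for $\nu<t\leq N$, and
\begin{align*}
C_\nu&=f\Omega_{-\mu},& C_{\nu+1}&=f\Omega_\mu g,& C_t&=C_{t-1}c_{t-1,t}\quad(\nu+2\leq t\leq N),\\
&& P_{\nu+1}&=f'\Omega_\mu g,& P_t&=a_{t,t-1}c_{t-1,t}\quad(\nu+2\leq t\leq N).
\end{align*}

\begin{defin}\label{def}
The algebra $D=D^\mu_{n,q}$ is $\C Q$ modulo the following relations.
\begin{enumerate}
\item[(R1)] $g_{\pm,1}f_{1,\pm}=0$, \ $fk_1=0$, \ $f'g=0$, \ and $L_s=L'_s$ for $1\leq s\leq\nu$.
\item[(R2)] $fg=2A_{\nu+1}$.
\item[(R3)] For $\nu<t\leq N$, if the extra arrows leaving $t$ are $k_l,\dots,k_{l'}$, then
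\[
P_t=k_lA_t,\quad k_lC_t=k_{l+1}A_t,\quad\dots,\quad k_{l'-1}C_t=k_{l'}A_t,\quad k_{l'}C_t=c_{t,t+1}a_{t+1,t}.
\]
If there are none, then $P_t=c_{t,t+1}a_{t+1,t}$.
\item[(R4)] $C_{b_l}k_l=A_{b_{l+1}}k_{l+1}$ for $1\leq l<K$.
\end{enumerate}
When $m=1$, (R3) and (R4) are omitted.
\end{defin}

\begin{remark}\label{compare}
Taking $\mu=1$ gives the moduli presentation $D_{n,q}$ of \cite{D2}, and taking $\mu=0$ gives the symmetric presentation $D'_{n,q}$. Our $f,k_1,g,f'$ are called $f_{0,\nu},g_{\nu,0},g_{\nu,\nu+1},f_{\nu+1,\nu}$ there. For $\nu<N-1$ the relations are those of \cite[3.4]{D2}, where the first should read $f_{0,\nu}g_{\nu,\nu+1}=2A_{0,\nu+1}$, as it does in the examples and proof there. For $\nu=N-1$, (R2) says that $a_{N+1,N}=\frac12fg$. Eliminating this arrow and renaming $k_2,\dots,k_K$ as $k_1,\dots,k_{K-1}$ gives \cite[4.3]{D2}.
\end{remark}

We now map $D$ to $\Lambda$, calling the image of an element its \emph{label}. Following \cite{D2}, set
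\begin{gather*}
f_{1,\pm}\mapsto\sm{x^m\\\pm y^m},\quad g_{s+1,s}\mapsto\sm{x^m&0\\0&y^m},\quad f\mapsto(x^p,\,y^p),\quad g\mapsto\sm{y^p\\x^p},\quad a_{t+1,t}\mapsto z^{i_t-i_{t+1}},\\
g_{\pm,1}\mapsto(\mp y^m,\,x^m),\quad f_{s,s+1}\mapsto\sm{-y^m&0\\0&x^m},\quad f'\mapsto z^r(x^p,\,-y^p),\quad k_1\mapsto z^r\sm{-y^p\\x^p}.
\end{gather*}
These matrices are $\psi_{2q}$-equivariant. They satisfy \eqref{test} with $\eta=0$ in the first line and $\eta=1$ in the second, so they lie in $\Lambda$. Put $\epsilon=(-1)^\nu$,
\[
u=x^{2q}+\epsilon y^{2q}+\mu(1+\epsilon)z^q,\qquad v=x^{2q}-\epsilon y^{2q}-\mu(1-\epsilon)z^q,
\]
and let $\pi_{\nu+1}=r$ and $\pi_t=i_{t-1}-i_t$ for $t\geq\nu+2$. By \eqref{pr} and the recursion for $i_t$,
\begin{equation}\label{pi}
\pi_t-\beta_ti_t=i_t-i_{t+1}\qquad(\nu<t\leq N,\ m>1).
\end{equation}

\begin{lemma}\label{labels}
These labels extend to a homomorphism $\phi\colon D\to\Lambda$. The label of $c_{t,t+1}$ is a monomial in $u,v$, and the label of the $l$th extra arrow leaving $t$ is $z^{\pi_t-li_t}$ times a monomial in $u,v$.
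\end{lemma}
\begin{proof}
Matrix multiplication shows that $L_s$ and $L'_s$ both have label $z^m\sm{-1&0\\0&1}$, that $A_t$ has label $z^{i_t}$, and that (R1) and (R2) hold. It also gives
\begin{equation}\label{uv}
\Omega_\mu\mapsto\begin{pmatrix}\epsilon\mu z^{\nu m}&x^{2\nu m}\\\epsilon y^{2\nu m}&\mu z^{\nu m}\end{pmatrix},\qquad C_{\nu+1}\mapsto u,\qquad P_{\nu+1}\mapsto z^rv,\qquad C_\nu k_1\mapsto z^rv.
\end{equation}
If $m=1$ we are done. Otherwise use (R3) to \emph{define} the remaining labels, for $t=\nu+1,\dots,N$ in turn. Inductively, $C_t$ is labelled by a monomial in $u,v$, and $P_t$ by $z^{\pi_t}$ times such a monomial. Solving (R3) from left to right divides by $z^{i_t}$ once for each extra arrow, and finally by $z^{i_t-i_{t+1}}$. By \eqref{pi} the results are polynomials of the stated form. Each is a quotient of two nonzero maps between rank one modules, and so satisfies \eqref{hom}.

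It remains to check (R4), in which all labels commute. The label of $C_{b_l}k_l$ is that of $P_{\nu+1}$ if $l=1$, and that of $k_lC_{b_l}$ otherwise. Since $c_{t,t+1}a_{t+1,t}$ and $P_{t+1}$ have the same label, (R3) identifies this with the label of $k_{l+1}A_{b_{l+1}}$.
\end{proof}

Every arrow has a homogeneous label of positive degree, those defined by (R3) being multiples of $v$. With these degrees the relations are homogeneous, so $D$ and $\phi$ are graded, and $D_0$ is spanned by the vertex idempotents $e_j$.

\begin{example}
For $\mathbb{D}_{13,8}$ we have $\frac{13}8=[2,3,3]$, $\nu=1$, $m=5$, $p=3$ and $r=2$. The only extra arrow is $k_2\colon3\to\star$. The relations (R3) are $P_2=c_{2,3}a_{3,2}$, $P_3=k_2a_{4,3}$ and $k_2C_3=c_{3,4}a_{4,3}$. They give the labels $c_{2,3}\mapsto v$, $k_2\mapsto zv$ and $c_{3,4}\mapsto uv^2$.
\end{example}

The \emph{order} $\ord\xi$ of $\xi\in D$ is the largest integer $d$ such that $y^d$ divides every entry of $\phi(\xi)$. It is $\infty$ if $\phi(\xi)=0$. For each vertex $j$ define $\zeta_j\in e_jD$ as follows.
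\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{vertex }j&\zeta_j&\text{head}&\text{label}\\\hline
\nu+2\leq t\leq N+1&a_{t,t-1}&t-1&z^{i_{t-1}-i_t}\\
\nu+1&f'k_1&\star&-2z^{m+r}\\
1\leq s\leq\nu&L_s&s&z^m\sm{-1&0\\0&1}\\
\pm&g_{\pm,1}f_{1,\mp}&\mp&\mp2z^m
\end{array}
\]
Each label is a power of $z$ times an invertible constant matrix. Hence $\ord(\zeta_j\xi)=\ord\zeta_j+\ord\xi$ whenever $\xi$ starts at the head of $\zeta_j$. The following division property is proved in Section 4.

\begin{prop}\label{key}
If $\xi\in e_jD$ and $\ord\xi\geq\ord\zeta_j$, then $\xi\in\zeta_jD$.
\end{prop}

In view of Remark~\ref{compare}, the next result contains \cite[3.11 and 4.9]{D2}.

\begin{thm}\label{main}
For all coprime $1<q<n<2q$ and all $\mu\in\C$, the map $\phi\colon D^\mu_{n,q}\to\End_R(T_{n,q})$ is an isomorphism. In particular
\[
D_{n,q}\cong\End_R(T_{n,q})\cong D'_{n,q}.
\]
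\end{thm}
\begin{proof}
Start at a vertex $j$ and follow the $\zeta$'s. We go once around $\star\to N\to\dots\to\nu+1\to\star$, or twice around $L_s$, or once around $+\to-\to+$. Since $p+m+r=2m$, rescaling gives in each case a cycle $\delta_j$ at $j$ with label $z^{2m}e_j$. Put $\delta=\sum_j\delta_j$, so that $\phi(\delta)=z^{2m}$. Repeated use of Proposition~\ref{key} shows that
\begin{equation}\label{div}
\ord\xi\geq2m\quad\Longrightarrow\quad\xi\in\delta D.
\end{equation}

\emph{Injectivity.} Suppose $\xi$ is a nonzero homogeneous element of $\ker\phi$ of least degree. By \eqref{div}, $\xi=\delta\xi'$ with $\xi'$ homogeneous of smaller degree. Then $z^{2m}\phi(\xi')=0$, so $\xi'\in\ker\phi$, a contradiction.

\emph{Surjectivity.} If $\theta\in\Lambda$ and $z^{2m}\theta=\phi(\xi)$, then $\xi=\delta\xi'$ by \eqref{div}, and so $\theta=\phi(\xi')$. It is therefore enough to prove that $B=\phi(D)[z^{-2m}]$ is all of $\Lambda[z^{-2m}]$.

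The ideal $Be_\star B$ contains $e_j$ as soon as it contains $\phi(\delta_j)$. For $t>\nu$ the cycle $\delta_t$ passes through $\star$. The terms of $L'_\nu$ pass through $\star$ or $\nu+1$, the cycle $L'_s$ passes through $s+1$ for $s<\nu$, and $\delta_\pm$ passes through $1$. So $Be_\star B$ contains every $e_j$, and $1\in Be_\star B$. Consequently
\[
\Lambda[z^{-2m}]=B\,e_\star\Lambda[z^{-2m}]e_\star\,B,
\]
and we need only show that $e_\star Be_\star$ contains $e_\star\Lambda[z^{-2m}]e_\star=R[z^{-2m}]$.

Put $w=(x/y)^q$. The invariants of $\psi_{2q}$ and $\varphi_{2m}$ in $S[z^{-1}]$ form the ring $\C[z^{\pm m},w^{\pm1}]$. The third generator in \eqref{group} acts on it by $z^m\mapsto-z^m$ and $w\mapsto w^{-1}$. So $R[z^{-2m}]$ is generated by $z^{\pm2m}$, $w+w^{-1}$ and $z^m(w-w^{-1})$. By \eqref{uv}, the cycles $C_{\nu+1}f'k_1$ and $C_\nu k_1$ at $\star$ have labels
\[
-2z^{(\nu+2)m}\bigl(w+\epsilon w^{-1}+\mu(1+\epsilon)\bigr)\quad\text{and}\quad z^{(\nu+1)m}\bigl(w-\epsilon w^{-1}-\mu(1-\epsilon)\bigr).
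\]
Up to units of $\C[z^{\pm2m}]$, these are $w+w^{-1}+2\epsilon\mu$ and $z^m(w-w^{-1})$ in some order. Hence $e_\star Be_\star$ contains all the generators.
\end{proof}

\section{Division of paths}
This section proves Proposition~\ref{key}. We begin at $\star$, move left from $N$ to the two vertices $\pm$, and then return to $\nu+1$.

For $\xi\in e_jD$ we view $\phi(\xi)$ as a matrix with one or two rows, according to the rank of $M_j$. The \emph{constant term} of $\xi$ is the coefficient of $e_j$. It vanishes if some row of $\phi(\xi)$ is divisible by $y$, and an element without constant term is a sum of elements beginning with the arrows leaving $j$. We also use the following variant. Suppose $\xi$ and $\xi'$ start at different rank one vertices $j$ and $j'$, and $y$ divides $\phi(\xi)+z^d\phi(\xi')$ for some $d\geq0$. Then $\xi$ has no constant term, because $\xi'e_j$ has no component of degree zero.

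For $1\leq s\leq\nu$, let $\fl_s$ and $\fr_s$ be the right ideals generated by the arrows leaving $s$ to the left and to the right:
\[
\fl_1=f_{1,+}D+f_{1,-}D,\quad\fl_s=g_{s,s-1}D\ \ (s>1),\quad\fr_s=f_{s,s+1}D\ \ (s<\nu),\quad\fr_\nu=k_1D+gD.
\]
By (R1), $L_s\in\fl_s\cap\fr_s$.

\begin{lemma}\label{star}
Proposition~\ref{key} holds at $\star$.
\end{lemma}
\begin{proof}
Write $\equiv$ for congruence modulo the right ideal $\fa=a_{N+1,N}D$, which contains every $A_t$. We must show that $\ord\xi\geq1$ implies $\xi\equiv0$. Put
\[
X_s=fg_{\nu,\nu-1}\cdots g_{s+1,s},\qquad Y_s=X_1\omega_\mu f_{1,2}\cdots f_{s-1,s},\qquad h=C_{b_K}k_K,
\]
and consider the list
\begin{equation}\label{list}
e_\star,\quad X_s,\quad X_1f_{1,\pm},\quad Y_s,\quad C_t\qquad(1\leq s\leq\nu<t\leq N).
\end{equation}
These elements trace a route from $\star$ out to $\pm$ and back along the top of the quiver. We show that leaving the route gives zero.

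(a) \emph{$X_s\fr_s\equiv0$.} For $s=\nu$ this follows from $fk_1=0$ and (R2). For smaller $s$ it follows from $X_sf_{s,s+1}=X_{s+1}L_{s+1}\in X_{s+1}\fr_{s+1}$. In particular $X_1L_1\equiv0$. Therefore $X_1f_{1,\pm}g_{\pm,1}\equiv Y_1$ and $C_\nu\equiv Y_\nu$.

(b) \emph{$Y_s\fl_s\equiv0$.} We have $Y_1f_{1,\pm}\equiv X_1f_{1,\pm}g_{\pm,1}f_{1,\pm}=0$, and $Y_{s+1}g_{s+1,s}=Y_sL'_s\in Y_s\fl_s$. In particular $Y_\nu L'_\nu\equiv0$, so
\[
C_{\nu+1}f'=Y_\nu gf'\equiv Y_\nu k_1f\equiv C_\nu k_1f.
\]

(c) Suppose $m>1$. By (R4), $C_{b_l}k_l\equiv0$ for $l<K$. Hence $Y_\nu k_1\equiv0$, and $C_{\nu+1}f'\equiv0$ by (b). So $C_tb\equiv0$ for every arrow $b\neq c_{t,t+1}$ leaving $t$, when $t=\nu+1$. The same then holds for all $t\leq N$ by induction. Indeed the extra arrows are covered by (R4), and (R3) rewrites $c_{t,t+1}a_{t+1,t}$ so that it begins with such an arrow $b$, giving $C_tc_{t,t+1}a_{t+1,t}\equiv0$. For $t=N$ this last congruence says $ha_{N+1,N}\equiv0$.

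If instead $m=1$, then $Y_\nu k_1\equiv h$ and $C_Nf'\equiv hf$. Again $2ha_{N+1,N}=hfg\equiv C_Nf'g=0$.

Thus $h\fa\subseteq\fa$. Moreover, a member of \eqref{list} followed by an arrow is congruent to $0$, to a member of \eqref{list}, to $h$ or to $hf$. It follows that $e_\star D/\fa$ is spanned by the elements $h^dZ$, with $d\geq0$ and $Z$ in \eqref{list}.

All of these have order $0$. Modulo $y$ we have $X_s\mapsto(x^{q-sm},0)$, $X_1f_{1,\pm}\mapsto x^q$ and $Y_s\mapsto(0,x^{q+sm})$, while $C_t$ and $h$ are labelled by monomials in $u,v$. Furthermore no two of them have both the same head and the same degree, since $\deg X_s<\deg Y_s<2q\leq\deg h$.

Now let $\ord\xi\geq1$. We may assume that $\xi$ is homogeneous with a single head. Then $\xi$ is congruent to a scalar multiple of a single $h^dZ$. Elements of $\fa$ have positive order, so the scalar is zero.
\end{proof}

\begin{lemma}\label{tail}
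\begin{enumerate}
\item Proposition~\ref{key} holds at every vertex $\nu+2\leq t\leq N+1$.
\item If $\xi\in e_\star D$ and $\ord\xi\geq p$, then $\xi\in fgD$.
\item If $\xi\in e_{\nu+1}D$ has no constant term and $\ord\xi\geq r$, then $\xi\in f'D$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) is known at the vertices $N+1,\dots,t+1$, then applying it at each of them in turn gives
\begin{equation}\label{At}
\xi\in e_\star D,\ \ord\xi\geq i_t\quad\Longrightarrow\quad\xi\in A_tD.
\end{equation}
So (2) follows from (1) and (R2). If $m=1$, then (1) is Lemma~\ref{star}, and (3) holds because $f'$ is the only arrow leaving $\nu+1$.

Assume $m>1$. We prove (1) and (3) together by descending induction on $t$, starting from Lemma~\ref{star}. Let $\nu<t\leq N$ and $\beta=\beta_t$. List the arrows leaving $t$ as $o_0,\dots,o_{\beta+1}$. Here $o_0$ is $a_{t,t-1}$, or $f'$ if $t=\nu+1$; next come the extra arrows; and $o_{\beta+1}=c_{t,t+1}$. By Lemma~\ref{labels} and \eqref{pi}, their orders are
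\[
\pi_t>\pi_t-i_t>\dots>\pi_t-\beta i_t=i_t-i_{t+1}>0.
\]
Put $E_l=A_t$ for $1\leq l\leq\beta$, and $E_{\beta+1}=a_{t+1,t}$. Then $\ord E_l=\ord o_{l-1}-\ord o_l$, and (R3) gives $o_lE_l\in o_{l-1}D$.

Let $\xi\in e_tD$ have order at least $\pi_t>0$. Write $\xi=o_0\xi_0+\dots+o_l\xi_l$ with $l$ minimal, and suppose $l>0$. Both $\xi$ and all terms before the last have order at least $\ord o_{l-1}$, hence so does $o_l\xi_l$. The label of $o_l$ is a $1\times1$ matrix, so $\ord\xi_l\geq\ord E_l$. By \eqref{At}, or by (1) at $t+1$, we get $\xi_l\in E_lD$. Then $o_l\xi_l\in o_{l-1}D$, contradicting minimality. Hence $\xi\in o_0D$.
\end{proof}

\begin{lemma}\label{left}
Let $1\leq s\leq\nu$. An element $\xi\in e_sD$ lies in $\fl_s$ if and only if $y^m$ divides the second row of $\phi(\xi)$.
\end{lemma}
\begin{proof}
The generators of $\fl_s$ have second row divisible by $y^m$, which gives one direction. For the other we use descending induction on $s$. Write $\equiv$ for congruence modulo $\fl_s$, and note that $\xi$ has no constant term.

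Let $s=\nu$. Then $\xi\equiv g\xi_1+k_1\xi_2$, and this sum has second row $x^p(\phi(\xi_1)+z^r\phi(\xi_2))$. So $\xi_1$ has no constant term and has order at least $r$. By Lemma~\ref{tail}(3), $\xi_1\in f'D$. Since $gf'\equiv k_1f$ by (R1), we get $\xi\equiv k_1\xi_3$ for some $\xi_3\in e_\star D$. The second row is now $z^rx^p\phi(\xi_3)$, so $\ord\xi_3\geq m-r=p$. By Lemma~\ref{tail}(2), $\xi_3\in fgD$, and $k_1fg\equiv gf'g=0$.

Let $s<\nu$. Then $\xi\equiv f_{s,s+1}\xi_1$, whose second row is $x^m$ times that of $\phi(\xi_1)$. By induction $\xi_1\in g_{s+1,s}D$, and $f_{s,s+1}g_{s+1,s}=L_s\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
By Lemma~\ref{tail}(1), only the vertices $\pm,1,\dots,\nu+1$ remain. Let $\xi\in e_jD$ with $\ord\xi\geq\ord\zeta_j$.

\emph{Case $j=\pm$.} Write $\xi=g_{\pm,1}\xi'$. The label of $g_{\pm,1}$ is $(\mp y^m,x^m)$, so $y^m$ divides the second row of $\phi(\xi')$. By Lemma~\ref{left}, $\xi'\in\fl_1$. As $g_{\pm,1}f_{1,\pm}=0$, it follows that $\xi\in g_{\pm,1}f_{1,\mp}D$.

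\emph{Case $j=1$.} By Lemma~\ref{left}, $\xi=f_{1,+}\xi_++f_{1,-}\xi_-$. The first row is $x^m(\phi(\xi_+)+\phi(\xi_-))$, so $\xi_+$ has no constant term and hence lies in $g_{+,1}D$. Since $f_{1,+}g_{+,1}=2L_1+f_{1,-}g_{-,1}$, after subtracting an element of $L_1D$ we may assume that $\xi=f_{1,-}\xi'$. Then $\ord\xi'\geq m$, so $\xi'\in g_{-,1}f_{1,+}D$ by the previous case. Finally $f_{1,-}g_{-,1}f_{1,+}=-2L_1f_{1,+}$, so $\xi\in L_1D$.

\emph{Case $j=s+1$ with $1\leq s<\nu$.} We use induction on $s$. By Lemma~\ref{left}, $\xi=g_{s+1,s}\xi'$, and then $y^m$ divides the first row of $\phi(\xi')$. Write $\xi'=f_{s,s+1}\xi_1+\xi_2$ with $\xi_2\in\fl_s$. The first row of $f_{s,s+1}$ is $(-y^m,0)$, so $y^m$ divides the first row of $\phi(\xi_2)$. It also divides the second row, by Lemma~\ref{left}. By the case $j=s$ we have $\xi_2\in L_sD\subseteq f_{s,s+1}D$. Hence $\xi\in g_{s+1,s}f_{s,s+1}D=L_{s+1}D$.

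\emph{Case $j=\nu+1$.} Here $\ord\xi\geq m+r$. By Lemma~\ref{tail}(3), $\xi=f'\xi'$, and $\xi'$ has no constant term because $f'$ has order only $r$. As $f'g=0$, after subtracting an element of $f'k_1D$ we may assume that $\xi'\in\fl_\nu$. The label of $f'$ is $z^r(x^p,-y^p)$, and $y^m$ divides the second row of $\phi(\xi')$, so $y^m$ divides the first row too. By the case $j=\nu$ we have $\xi'\in L_\nu D$. Since $2f'L_\nu=f'(k_1f-gf')=f'k_1f$, it follows that $\xi\in f'k_1D$.
\end{proof}

\section{An example}
The proof above is an algorithm, and we illustrate it on the smallest group outside $\mathrm{SL}(2,\C)$ to which the theorem applies.

\begin{example}
Take $\mathbb{D}_{5,3}$ and $\mu=1$, so that $\frac53=[2,3]$ and $\nu=p=r=1$. Write $a=a_{3,2}=\frac12fg$, $\omega=f_{1,+}g_{+,1}$ and $\omega'=f_{1,-}g_{-,1}$. Then $C_2=f\omega g$, and (R3) and (R4) read $k_2a=f'\omega g$ and $f\omega'k_1=ak_2$. From (R1) we have
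\[
\omega^2=\omega'^2=0,\qquad k_1f+\omega'=gf'+\omega,\qquad f\omega=f\omega'-2af'.
\]
The path $C_2k_2a$ has label $zuv$, so Lemma~\ref{star} says that it can be made to begin with $a$. Indeed
\begin{align*}
C_2k_2a=f\omega\,gf'\,\omega g&=(f\omega'-2af')(k_1f+\omega')\,\omega g\\
&=ak_2C_2-2af'(gf'+\omega)\,\omega g=ak_2C_2.
\end{align*}
So the fact that the invariant $uv$ commutes with the arrow $a$ is recovered from the relations.
\end{example}

\end{document}
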